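\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ch}{\mathbf{1}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\dx}{d\mathbf{x}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\exc}{\operatorname{exc}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\hn}[2]{\lVert #1\rVert_{\dot H^{#2}}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}[thm]{Main Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\begin{document}

\title{Relaxation in the Mullins--Sekerka problem,\\ uniformly in the initial area}
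\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider perturbations of a half-space of arbitrary size and topology in two and three dimensions. We prove that every flat flow of the Mullins--Sekerka problem becomes a graph in finite time, remains a graph, and relaxes at the optimal rate. In three dimensions all bounds depend only on the first vertical moment of the perturbation. In particular, the excess area at any positive time is bounded independently of its initial value. In two dimensions, where entry into the graph regime was an open question, the initial length enters only through a logarithm in the waiting time. The proof rests on a second Lyapunov functional, whose dissipation controls the geometry of the interface without any bound on its area.

\medskip\noindent\emph{2020 Mathematics Subject Classification:} Primary 35B40; Secondary 35R35, 53E10.

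\noindent\emph{Keywords:} Mullins--Sekerka; Lyapunov functional; relaxation rates; ill-prepared data.
\end{abstract}

\section{Introduction}

In the two-phase Mullins--Sekerka model \cite{MS}, a set $\Omega(t)\subset\R^d$ with boundary $\Gamma(t)$ evolves according to
\begin{equation}\label{ms}
\partial_t\ch_\Omega=\Delta f,\qquad f=\kappa\ \text{ on }\Gamma .
\end{equation}
Here $\kappa$ is the sum of the principal curvatures, positive where $\Omega$ is convex. The evolution is nonlocal and of third order. It has no comparison principle, and it can change the topology of $\Gamma$.

We study perturbations of the half-space $\{z>0\}$, where $\bx=(x,z)\in\R^{d-1}\times\R$. Let $\chi:=\ch_\Omega-\ch_{\{z>0\}}$ and let $n$ be the inner normal of $\Omega$. The squared distance, excess area, and dissipation of the gradient flow \eqref{ms} are
\[
H:=\hn{\chi}{-1}^2,\qquad E:=\int_\Gamma(1-n_z)\,dS,\qquad D:=\int|\nabla f|^2\,\dx .
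\]
The relaxation theory of \cite{COW,OSW,SWW} is driven by the identity $\dot E=-D$, and it has two limitations. Its bounds degenerate as the initial area grows, so it gives no uniform control of fine mixtures or rough interfaces. Moreover, in $d=2$ the quantities $E$ and $D$ do not detect distant islands, and only data close to the graph regime have been treated. We address both points by means of the \emph{potential energy}
\begin{equation}\label{defU}
U:=\int|z|\,|\chi|\,\dx=-\int z\,\chi\,\dx ,
\end{equation}
which equals $\frac12\int h^2\,dx$ if $\Omega=\{z>h(x)\}$.

Since singularities occur, we work with the solutions produced by the scheme of Luckhaus and Sturzenhecker \cite{LS}. Let $\T:=(\R/L\mathbb Z)^{d-1}$ and $X:=\T\times\R$. A set $\Omega\subset X$ is \emph{admissible} if it has finite perimeter and $\chi$ has bounded support. Given an admissible $\Omega_0$ and a time step $\tau>0$, choose successively
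\begin{equation}\label{scheme}
\Omega_k\in\operatorname*{argmin}_\Omega\Big\{\operatorname{Per}(\Omega)+\frac1{2\tau}\hn{\ch_\Omega-\ch_{\Omega_{k-1}}}{-1}^2\Big\},
\end{equation}
and assign $\Omega_k$ to the times $t\in((k-1)\tau,k\tau]$. A \emph{periodic flat flow} is a limit of such discrete flows, in $L^1_{loc}$ for every $t$, along a sequence $\tau_j\to0$.

Now let $\Omega_0\subset\R^d$ have locally finite perimeter and agree with $\{z>0\}$ outside a bounded set. We may regard it as a subset of $X$ for all large $L$. A \emph{flat flow in $\R^d$} is a limit along sequences $\tau_j\to0$ and $L_j\to\infty$. Flat flows of both kinds always exist, attain their initial data, and satisfy $\partial_t\ch_\Omega=\Delta f$, where $\nabla f$ is a weak limit of its discrete counterparts; see Appendix~\ref{S:app}. We assume neither regularity of the limit nor convergence of the perimeters.

\begin{rem}[Scale invariance]
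The rescaling $\bx=\lambda\hat\bx$, $t=\lambda^3\hat t$ preserves \eqref{ms} and \eqref{scheme}, and it gives
\[
H=\lambda^{d+2}\hat H,\qquad U=\lambda^{d+1}\hat U,\qquad E=\lambda^{d-1}\hat E,\qquad D=\lambda^{d-4}\hat D .
\]
The only time that can be formed from $U$ is therefore $U^{3/(d+1)}$.
\end{rem}

\begin{notation}
The relation $A\lesssim B$ stands for $A\le CB$ with a universal constant $C$, and $A\sim B$ stands for $A\lesssim B\lesssim A$. A hypothesis $A\ll B$ means that $A\le cB$ for a sufficiently small universal $c>0$. Initial values carry the index $0$.
\end{notation}

\begin{mainthm}\label{t:main}
Let $d\in\{2,3\}$. Consider any flat flow in $\R^d$, or any periodic flat flow whose period satisfies
\begin{equation}\label{large}
E_0^{1/(d-1)}+U_0^{1/(d+1)}\ll L ,
\end{equation}
and suppose $U_0>0$. Then $U(t)\le U_0$ for all $t$, and there is a time
\begin{equation}\label{Tstar}
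T_*\sim\begin{cases}U_0^{3/4}&\text{if }d=3,\\ U_0\log\big(2+E_0^3/U_0\big)&\text{if }d=2,\end{cases}
\end{equation}
with the following properties. For every $t\ge T_*$ we have $\Omega(t)=\{z>h(x,t)\}$ and
\begin{equation}\label{rates}
E(t)\lesssim\frac{U_0}{t^{2/3}},\qquad \sup|\nabla h(\cdot,t)|\lesssim\frac{U_0^{1/2}}{t^{(d+1)/6}} .
\end{equation}
For almost every $t\ge T_*$ we have $f=\kappa$ on $\Gamma(t)$ and
\begin{equation}\label{Drate}
D(t)\lesssim\frac{U_0}{t^{5/3}} .
\end{equation}
In $d=3$, moreover,
\begin{equation}\label{universal}
E(t)\lesssim\frac{U_0}{t^{2/3}}+\frac{U_0^{23/4}}{t^{7}}\qquad\text{for all }t>0 .
\end{equation}
\end{mainthm}

The faster rates of \cite{COW} then hold for large data as well.

\begin{cor}\label{c:H}
Consider a periodic flat flow as in Theorem~\ref{t:main} with $\int\chi_0\,\dx=0$, and let $H_*:=H_0+E_0T_*$. Then, for almost every $t\ge4T_*$ and uniformly in $L$,
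\[
H(t)\lesssim H_*,\qquad E(t)\lesssim\frac{H_*}{t},\qquad D(t)\lesssim\frac{H_*}{t^2}.
\]
\end{cor}

\begin{rem}
Modify a half-space in $\R^3$ in any way inside the unit ball, for instance by inserting a foam or a cloud of droplets of enormous area. Then $U_0\lesssim1$. By Theorem~\ref{t:main}, the excess area is at most $Ct^{-7}$ for $t\le1$, and after a universal time the interface is a single graph. The bounds of \cite{OSW} give a graph at times of order $E_0^{3/2}$, and $E\lesssim1$ at times of order $E_0^{9/4}$.
\end{rem}

\subsection{Optimality}

The linearization of \eqref{ms} is $h_t+2|\nabla|^3h=0$, for which
\[
t^{2/3}E(t)=\frac12\int|t^{1/3}k|^2e^{-4t|k|^3}|\hat h_0|^2\,dk,\qquad U_0=\frac12\int|\hat h_0|^2\,dk .
\]
Data whose Fourier transform is a smooth bump at $|k|\sim t^{-1/3}$ saturate \eqref{rates} and \eqref{Drate}. In this sense the rates are optimal in terms of $U_0$.

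The waiting time cannot be of smaller order than $U_0^{3/(d+1)}$. Indeed, flat flows are continuous in $L^1_{loc}$, so a flow starting from a plane and one spherical island is not a graph for some positive time, and this example can be rescaled. Some condition like \eqref{large} is needed in the periodic case, because three parallel planes are stationary.

We do not know whether the logarithm in \eqref{Tstar} is necessary, and we have not optimized the exponent $7$ in \eqref{universal}. Estimate \eqref{universal} survives when a set of infinite perimeter is approximated by admissible sets with bounded $U_0$. We do not prove that the resulting limit attains such an initial datum.

\subsection{Previous results}

Chugreeva, Otto, and Westdickenberg \cite{COW} proved $E\lesssim H_0/t$ in $d=2$ for global smooth graph solutions with $E_0^2D_0\ll1$. Shi, Westdickenberg, and Westdickenberg \cite{SWW} found the sharp constant for an intrinsic distance. In the context of the Cahn--Hilliard equation, \cite{COW} singles out ill-prepared data with an initial layer as a challenge. Theorem~\ref{t:main} treats the sharp-interface counterpart of that problem near a plane.

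The closest large-data result is that of Otto, Schubert, and Westdickenberg \cite{OSW}. In $d=3$ they obtain a graph after a time of order $E_0^{3/2}$, together with $E\lesssim(\norm{\chi_0}_1^2+E_0^3)\,t^{-4/3}$. They consider BV solutions under the hypothesis that these are smooth forward in time once they are graphs of small slope. For a fixed integrable perturbation their rate is eventually better than \eqref{rates}, and we do not treat general BV solutions. They explain that their argument fails in $d=2$, where a distant island survives for a time that is not controlled by $E_0$ and $\norm{\chi_0}_1$. How and when the planar flow enters the graph regime is listed in \cite{SWW} as the subject of work in progress by Otto, Salguero, Schubert, and Westdickenberg. Theorem~\ref{t:main} gives an answer for flat flows.

For smooth graph solutions of the one-phase problem, the monotonicity of $\int h^2\,dx$ is due to Alazard and Bresch \cite{AB}, who also show that its dissipation controls the Hessian of a harmonic function. Related Bochner identities for capacitary potentials appear in \cite{AM}. We extend this monotonicity to arbitrary topology and to the discrete scheme. Our main contribution is the geometric information extracted from its dissipation in Propositions~\ref{p:graph} and~\ref{p:interp}.

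As in \cite{OSW}, we combine the results of Sch\"atzle \cite{Sch}, Meyers and Ziemer \cite{MZ}, and Allard \cite{All}. To keep the discrete flow in the graph regime we use two ideas of Fusco, Julin, and Morini \cite{FJM}, who prove eventual regularity of flat flows converging to a ball in the three-dimensional torus. These are a calibration with two square integrable derivatives and a discrete version of the differential inequality for $D$. For the sense in which flat flows satisfy $f=\kappa$ in the presence of singularities, see \cite{R,HS}.

\subsection{Method and organization}

The dissipation of $U$ controls a quantity $Q$ that is defined in Section~\ref{S:prelim} and has the dimension of $(\text{length})^{d-2}$. It involves only the unbounded components of the two phases, so it does not see area that is hidden from both. However, a region with several sheets must have an edge, and near that edge one of the unbounded components cannot be flat.

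Section~\ref{S:alg} makes this quantitative. In $d=3$ the interface is a graph except over discs whose radii sum to $Q$, up to a logarithm, and the area over these discs is bounded sublinearly in $D$. In $d=2$ no exceptional set remains if $Q$ is logarithmically small. Section~\ref{S:diff} contains the inequalities for one time step, and Section~\ref{S:ode} combines the two sets of estimates. The appendix collects basic facts about the scheme.

\section{Preliminaries}\label{S:prelim}

From now on $d\in\{2,3\}$. We work on $X$ and identify objects on $X$ with their periodic lifts. We write $B_s(x)\subset\R^{d-1}$ and $\bB_s(\bp)\subset\R^d$ for balls, and $C_s(x):=B_s(x)\times\R$.

A \emph{regular pair} $(\Omega,f)$ consists of an open admissible set with $C^3$ boundary $\Gamma$ and a function $f\in C^1(X)$ such that $D<\infty$ and $f=\kappa$ on $\Gamma$. By Lemma~\ref{l:scheme}, each step $k\ge1$ of \eqref{scheme} yields a regular pair with
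\begin{equation}\label{step}
\tau\Delta f_k=\ch_{\Omega_k}-\ch_{\Omega_{k-1}},\qquad E_k+\frac\tau2D_k\le E_{k-1}.
\end{equation}

Let $(\Omega,f)$ be a regular pair. Almost every vertical line crosses $\Gamma$ in an odd number $N(x)$ of points, at which the sign of $n_z$ alternates. Hence, for Borel sets $A\subset\T$,
\begin{equation}\label{sheets}
\int_{\Gamma\cap(A\times\R)}(1-n_z)\,dS=|\Gamma\cap(A\times\R)|-|A|\ge2\,|A\cap\{N>1\}| .
\end{equation}
Let $g\colon\T\to\R$ be Lipschitz and set $\chi_g:=\ch_\Omega-\ch_{\{z>g\}}$. For $C^1$ vector fields $\xi$, the divergence theorem gives
\begin{equation}\label{fv}
\int_\Gamma\Div_\Gamma\xi\,dS=-\int_\Gamma f\,\xi\cdot n\,dS
=\int\chi_g\Div(f\xi)\,\dx-\int_\T(f\xi)(x,g)\cdot(-\nabla g,1)\,dx .
\end{equation}
If $|\nabla g|\le2$, then straightening the graph shows that
\begin{equation}\label{trace}
\hn{\zeta}{1/2}\sim\inf\{\norm{\nabla\phi}_2:\ \phi(\cdot,g)=\zeta\}.
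\end{equation}
All Sobolev and interpolation inequalities used on $\T$ are scale invariant, so their constants do not depend on $L$.

Let $O_+$ and $O_-$ be the unbounded components of $\Omega$ and $X\setminus\overline\Omega$, respectively. Let $\psi$ be the harmonic function on $O_+\cup O_-$ that vanishes on $\partial O_\pm$ and for which $\psi-z$ is bounded. Then $\pm\psi>0$ in $O_\pm$, and $\nabla\psi\to e_z$ exponentially as $|z|\to\infty$. We define
\begin{equation}\label{defQ}
q:=\frac{|\nabla^2\psi|^2}{|\nabla\psi|}\,\ch_{O_+\cup O_-},\qquad Q:=\int_Xq\,\dx,\qquad \nu(A):=\int_{A\times\R}q\,\dx .
\end{equation}
The critical points of $\psi$ form a null set, and $Q<\infty$ by \eqref{bochner} below. Reflecting $z$ and exchanging the phases interchanges $O_+$ and $O_-$, so we give arguments for $O_+$ only.

\section{Algebraic lemmas}\label{S:alg}

In this section $(\Omega,f)$ is an arbitrary regular pair. We call $\Gamma$ a \emph{$\sigma$-graph} if $\Omega=\{z>h(x)\}$ with $|\nabla h|\le\sigma$, and we use the same term over subsets of $\T$. We begin with two lemmas on graphs, the second of which adapts \cite[Lemma~3.4]{COW}.

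\begin{lemma}\label{l:nash}
If $\Gamma$ is a $\sigma$-graph with $\sigma\ll1$, then
\begin{equation}\label{nash}
\hn{h}{5/2}^2\lesssim D,\qquad E\lesssim U^{3/5}D^{2/5},\qquad \norm{\nabla h}_\infty^2\lesssim U^{(4-d)/5}D^{(d+1)/5}.
\end{equation}
\end{lemma}

\begin{proof}
We have $\Delta h=f(\cdot,h)+\Div F(\nabla h)$, where $F(p):=p-p/\sqrt{1+|p|^2}=O(|p|^3)$. Moser's composition estimate \cite[Chapter~13]{T} bounds $\hn{\tilde F(p)}{3/2}$ by $C\hn{p}{3/2}$ for smooth $\tilde F$ and mean-free $p$ with $|p|\le1$. The constant depends only on finitely many derivatives of $\tilde F$. Applying this to $\tilde F=\sigma^{-3}F(\sigma\,\cdot)$ gives $\hn{F(\nabla h)}{3/2}\lesssim\sigma^2\hn{h}{5/2}$. The first estimate now follows from \eqref{trace} by absorption. The other two follow by interpolation with $\norm h_2^2=2U$.
\end{proof}

\begin{lemma}\label{l:strip}
Let $h,h'$ have slopes at most $\sigma\ll1$, and let $v:=h-h'$ have mean zero. Then, for every $\phi$,
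\begin{gather}
\Big|\int_\T\int_{h'}^{h}\phi\,dz\,dx-\int_\T v\,\phi(\cdot,h')\,dx\Big|\le\norm v_3^{3/2}\norm{\nabla\phi}_2,\label{strip1}\\
\norm v_3^3\lesssim\norm{\nabla v}_\infty\hn{v}{-1/2}^2,\qquad
\hn{\ch_{\{z>h\}}-\ch_{\{z>h'\}}}{-1}\sim\hn{v}{-1/2}.\label{strip2}
\end{gather}
\end{lemma}

\begin{proof}
Estimate \eqref{strip1} is the Cauchy--Schwarz inequality on vertical lines. Splitting $v$ at frequency $1/\rho$ gives $|v|\lesssim\rho\norm{\nabla v}_\infty+\rho^{-1/2}\mathcal M(|\nabla|^{-1/2}v)$, where $\mathcal M$ is the maximal operator. Optimizing in $\rho$ pointwise and integrating the third power proves the first part of \eqref{strip2}. The second part follows by duality from \eqref{trace} and \eqref{strip1}, because $\norm v_3^{3/2}\lesssim\sigma^{1/2}\hn v{-1/2}$.
\end{proof}

We will use Allard's theorem \cite{All}, \cite[Theorem~24.2]{Sim} in the following form. There are $\eps_A,\gamma_A\in(0,1)$ such that, if $\bp\in\Gamma$ and
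\[
|\Gamma\cap\bB_1(\bp)|\le(1+2\eps_A)|B_1|,\qquad\norm\kappa_{L^4(\Gamma\cap\bB_1(\bp))}\le\eps_A,
\]
then $\Gamma\cap\bB_{\gamma_A}(\bp)$ is a graph over some hyperplane, with universally bounded $C^{1,1/2}$ norm.

We now fix a universal $\sigma\le\eps_A$ that is small enough for Lemmas~\ref{l:nash}, \ref{l:strip}, and~\ref{l:onestep}. Given a scale $r$, we define
\[
\exc(x):=\frac{|\Gamma\cap C_r(x)|}{|B_r|}-1 .
\]
The next lemma produces a graph over a \emph{larger} ball than the one over which the area is controlled. This will allow us to iterate it.

\begin{lemma}\label{l:slab}
There is a universal $\eta\in(0,\frac1{100})$ with the following property. Suppose that $r\le L/100$ and
\[
\Gamma\cap C_{10r}(x)\subset\{|z-z_0|\le14\eta r\},\qquad\exc(x)\le\eps_A,\qquad r^{4-d}D\le\eta .
\]
Then $\Gamma$ is a $\sigma$-graph over $B_{2r}(x)$.
\end{lemma}

\begin{proof}
We may take $r=1$, $x=0$, and $z_0=0$. Consider pairs $(\Omega_j,f_j)$ that satisfy the hypotheses with $\eta_j\to0$. It suffices to verify the conclusion along a subsequence. We use \eqref{fv} with $g=0$, noting that $\chi_j\to0$ in $L^2(C_{10})$.

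\emph{Step 1: Bounds on the potential and the area.} Take $\xi=\zeta(x)e_z$ with $\zeta\in C_c^\infty(B_1)$ and $\int\zeta=1$. This shows that $\int f_j(x,0)\zeta\,dx$ is bounded. By Poincar\'e's inequality, a subsequence of $f_j$ converges in $H^1(B_{10}\times(-2,2))$ to a constant $c$.

Next let $u:=\varphi(x)+8z^2$, where $\varphi$ is smooth and equals $\frac1{|x|}-\frac16$ for $|x|\ge\frac12$. For such $x$, the eigenvalues of $\nabla^2u$ are $2|x|^{-3}$, $16$, and, if $d=3$, $-|x|^{-3}$. The trace of $\nabla^2u$ over any hyperplane is therefore at least $|x|^{-3}$. Thus $\xi:=u_+^2\nabla u$ satisfies
\[
\Div_\Gamma\xi\ge u_+^2|x|^{-3}\qquad\text{for }|x|\ge\tfrac12 .
\]
For large $j$, this field vanishes in the slab when $|x|\ge7$. Since $|\Gamma_j\cap C_1|\lesssim1$, formula \eqref{fv} gives $|\Gamma_j\cap C_5|\lesssim1$.

\emph{Step 2: The limit.} A subsequence of $\Gamma_j$ converges in $C_5$ to a varifold that is supported in $\{z=0\}$ and has first variation $\xi\mapsto-c\int\xi_z(x,0)\,dx$. Testing with $\zeta(x)ze_z$ shows that its tangent planes are horizontal. Testing with $\zeta(x)e_z$ then gives $c=0$. Testing with horizontal fields shows that its weight is $\theta\,dx$ for a constant $\theta$. The hypothesis on $\exc(0)$ gives $\theta\le1+\eps_A$.

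\emph{Step 3: The curvature.} We argue as in \cite{Sch}. For $\bp\in\Gamma_j\cap C_4$ and $s\le1$, the monotonicity formula and the divergence theorem in $\Omega_j\cap\bB_s(\bp)$ give
\begin{align*}
\frac d{ds}\big(s^{1-d}|\Gamma_j\cap\bB_s(\bp)|\big)
&\ge s^{-d}\int_{\Gamma_j\cap\bB_s(\bp)}f_j\,(\bx-\bp)\cdot n\,dS\\
&\ge-Cs^{-d}\int_{\bB_s(\bp)}\big(|f_j|+s|\nabla f_j|\big)\,\dx\ \ge\ -Cs^{-1/2}.
\end{align*}
In the last step we used $H^1\subset L^6$. Hence $|\Gamma_j\cap\bB_s(\bp)|\lesssim s^{d-1}$. By \cite{MZ}, this density bound implies $\int_{\Gamma_j\cap C_4}|\phi|\,dS\lesssim\norm{\nabla\phi}_1$ for $\phi\in C^1_c$. Choosing for $\phi$ a cut-off of $f_j^4$, we obtain $\kappa_j\to0$ in $L^4(\Gamma_j\cap C_4)$.

For large $j$, Allard's theorem now applies at every $\bp=(p,p_z)\in\Gamma_j\cap C_3$. The resulting piece of $\Gamma_j$ contains all of $\Gamma_j\cap C_{\gamma_A/2}(p)$. It has a uniformly continuous normal and lies in a slab of vanishing thickness. It is therefore a graph over $B_{\gamma_A/2}(p)$ whose slope tends to zero.
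\end{proof}

Our next goal is to obtain the slab condition from $Q$. The domain $O_+$ may be very irregular, so we work in a Lipschitz subdomain. With $\eta$ from Lemma~\ref{l:slab}, let
\begin{gather*}
z^+(x):=\max\{z:(x,z)\in\Gamma\},\qquad h^+(x):=\max_y\big(z^+(y)-\eta|x-y|\big),\\
P(x,s):=(x,h^+(x)+s).
\end{gather*}
The maximum is attained because $z^+$ is upper semicontinuous. The envelope $h^+$ is $\eta$-Lipschitz, and $\{z>h^+\}\subset O_+$. In particular $\bB_{s/2}(P(x,s))\subset O_+$. We define $z^-$ and $h^-$ symmetrically from below, and we set
\[
\beta(x,s)^2:=s^{2-d}\int_{\bB_{s/2}(P(x,s))}q\,\dx .
\]
The following consequence of Young's inequality will be used repeatedly. If $\gamma$ is a path in $\overline{O_+}$ and $p$ is any value of $\nabla\psi$ on $\gamma$, then
\begin{equation}\label{absorb}
\int_\gamma|\nabla^2\psi|\lesssim\omega\sup_\gamma|\nabla\psi|^{1/2}+\omega^2
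\quad\text{implies}\quad
\sup_\gamma|\nabla\psi-p|\lesssim\omega|p|^{1/2}+\omega^2 .
\end{equation}

\begin{lemma}\label{l:cone}
Let $p:=\nabla\psi(P(x,s))$ and $\omega^2:=s^{2-d}\nu(B_s(x))$. Then
\begin{gather}
s\,|\nabla^2\psi(P(x,s))|\lesssim\beta(x,s)|p|^{1/2}+\beta(x,s)^2,\label{hess}\\
\int_0^s\beta(x,t)^2\,t^{d-3}\,dt\lesssim\nu(B_s(x)),\label{carleson}\\
\big|\psi(P(x,s))-\psi(P(x,0))-s\,p_z\big|\lesssim s\big(\omega|p|^{1/2}+\omega^2\big).\label{hardy}
\end{gather}
\end{lemma}

\begin{proof}
Let $A$ and $M$ be the averages of $s|\nabla^2\psi|$ and $|\nabla\psi|$ over $\bB_{s/2}(P(x,s))$. The Cauchy--Schwarz inequality gives $A\lesssim\beta M^{1/2}$. The mean value property and Poincar\'e's inequality give $M\lesssim|p|+A$. Hence $A\lesssim\beta|p|^{1/2}+\beta^2$, and \eqref{hess} follows from the mean value property of $\nabla^2\psi$.

A point $\bx$ belongs to $\bB_{t/2}(P(x,t))$ only if $t\sim|\bx-P(x,0)|$. Fubini's theorem therefore gives \eqref{carleson}. Since $d\le3$, it follows that $\int_0^s\beta(x,t)^2\,dt\lesssim s\omega^2$.

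For \eqref{hardy}, write $p(t):=\nabla\psi(P(x,t))$ and $I:=\int_0^st|p'(t)|\,dt$. Then $\int_0^s|p(t)-p|\,dt\le I$, so $I$ bounds the left-hand side of \eqref{hardy}. By \eqref{hess},
\[
I\lesssim\Big(\int_0^s\beta^2\,dt\Big)^{1/2}\Big(\int_0^s|p(t)|\,dt\Big)^{1/2}+\int_0^s\beta^2\,dt
\lesssim s^{1/2}\omega\,(s|p|+I)^{1/2}+s\omega^2 .
\]
Absorbing $I$ completes the proof.
\end{proof}

Given $r\le L/100$ and $\delta>0$, we call $x\in\T$ \emph{good} if
\begin{align}
\nu(B_s(x))&\le\delta^2s^{d-2}&&\text{for }r\le s\le2L,\label{G1}\\
|\nabla\psi(P(x,s))-e_z|&\le\delta&&\text{for }r\le s\le L,\label{G2}
\end{align}
and if the analogue of \eqref{G2} holds in $O_-$. The next lemma fixes $\delta$.

\begin{lemma}\label{l:flat}
There is a universal $\delta>0$ such that, for every good $x$, the inequality $h^+-z^+\le3\eta r$ holds on at least nine tenths of $B_r(x)$.
\end{lemma}

\begin{proof}
Let $y$ attain the maximum in the definition of $h^+(x)$. Set $a:=|x-y|\le L$ and $s:=\max\{a,r\}$. Then $h^+(y)=z^+(y)=h^+(x)+\eta a$, so $\psi(P(y,0))=0$.

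By \eqref{G1}, we have $\beta(x',s)\lesssim\delta$ for all $x'\in\overline{B_s(x)}$. Starting from \eqref{G2} and applying \eqref{hess} and \eqref{absorb} along the graph of $h^++s$, we find $|\nabla\psi(P(x',s))-e_z|\lesssim\delta$ for these $x'$. Together with \eqref{hardy}, this yields
\begin{align*}
\psi(P(x',s))&=\psi(P(x',0))+s+O(\delta s),\\
\psi(P(x',s))&=\psi(P(y,s))+h^+(x')-h^+(y)+O(\delta s).
\end{align*}
The first relation at $x'=y$ gives $\psi(P(y,s))=s+O(\delta s)$. The two relations at $x'=x$ then give
\[
0\le\psi(P(x,0))=-\eta a+O(\delta s).
\]
For $\delta\ll\eta$ this forces $a<s$, that is, $s=r$. Consequently
\begin{equation}\label{psitop}
\psi(P(x',r))\le(1+2\eta+C\delta)\,r\qquad\text{for all }x'\in B_r(x).
\end{equation}

By \eqref{G1} and Chebyshev's inequality, $\int q(x',z)\,dz\lesssim\delta^2/r$ for nine tenths of the points $x'\in B_r(x)$. For such a point, consider the vertical segment from $P(x',r)$ down to the height $\max\{z^+(x'),h^+(x')-r\}$. The Cauchy--Schwarz inequality and \eqref{absorb} give $\partial_z\psi\ge1-C\delta$ on this segment. Since $\psi\ge0$, estimate \eqref{psitop} limits its length to $(1+3\eta)r$. The segment therefore ends at $z^+(x')\ge h^+(x')-3\eta r$.
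\end{proof}

\begin{lemma}\label{l:cont}
Suppose that $r\le L/100$, $r^{4-d}D\le\eta$, and $E\ll L^{d-1}$. Let $G\subset\T$ be a connected open set of good points with $|G|\ge\frac12L^{d-1}$. Then, for every $x\in G$, the interface is a $\sigma$-graph over $B_{2r}(x)$, and $h^+-h^-\le r$ on $B_{2r}(x)$.
\end{lemma}

\begin{proof}
Let $Y:=\{x\in G:\exc(x)\le\eps_A\}$. The average of $\exc$ over $\T$ is $E/L^{d-1}$, so $Y$ is not empty.

Let $x\in Y$. By \eqref{sheets} and by Lemma~\ref{l:flat}, applied from above and from below, there is an $x'\in B_r(x)$ with
\[
z^+(x')=z^-(x')=:z_0\qquad\text{and}\qquad|h^\pm(x')-z_0|\le3\eta r .
\]
Hence $|h^\pm-z_0|\le14\eta r$ on $B_{10r}(x)$. Since $\Gamma$ lies between the graphs of $h^-$ and $h^+$, Lemma~\ref{l:slab} applies and gives the conclusion at $x$. In particular $\exc\le\sigma^2\le\eps_A$ on $B_r(x)$, so $G\cap B_r(x)\subset Y$. As $G$ is connected, $Y=G$.
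\end{proof}

It remains to find good points. Here the two dimensions differ.

\begin{lemma}\label{l:good3}
Let $d=3$ and $r\le L/100$, and suppose that $\Lambda_0:=Q\log^2(2+Q/r)\ll L$. Then the points that are not good are covered by finitely many disjoint closed discs whose radii sum to at most $C\Lambda_0$. If $Q\ll r$, every point is good.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{anchor}
|\nabla\psi(P(x,L))-e_z|\lesssim(Q/L)^{1/2}\qquad\text{for all }x .
\end{equation}
For $L\le s\le2L$ we have $\beta\lesssim\omega:=(Q/L)^{1/2}$. Let $p:=\nabla\psi(P(x,L))$. By \eqref{hess} and \eqref{absorb}, $|\nabla\psi-p|\lesssim\omega|p|^{1/2}+\omega^2$ throughout $\{L\le z-h^+\le2L\}$. This region contains a horizontal plane, over which $\nabla\psi$ has average $e_z$. Since $\omega\le1$, estimate \eqref{anchor} follows.

Fix a universal $\delta'\ll\delta$, and put $s_1:=Q/\delta'^2$ and $J:=1+\log_+(s_1/r)$. Suppose that
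\begin{equation}\label{light}
\nu(B_s(x))\le(\delta'/J)^2s\qquad\text{for }r\le s\le2L .
\end{equation}
Then \eqref{G1} holds, and $\beta(x,s)\lesssim\min\{\delta'/J,(Q/s)^{1/2}\}$. Using the first bound for $s\le s_1$ and the second for $s\ge s_1$, we get
\[
\int_r^L\beta(x,s)\,\frac{ds}s\lesssim\delta',\qquad\int_r^L\beta(x,s)^2\,\frac{ds}s\lesssim\delta'^2 .
\]
Now \eqref{G2} follows from \eqref{anchor}, \eqref{hess}, and \eqref{absorb}. Thus \eqref{light} implies that $x$ is good.

Condition \eqref{light} can fail only at radii $s$ with $r\le s\lesssim J^2Q\lesssim\Lambda_0$. If $Q\ll r$, there are no such radii. In general, Vitali's lemma covers the points at which it fails by discs of radius at least $r$ whose radii sum to at most $CJ^2Q$. Whenever two of the closed discs meet, we replace them by one disc that contains both and whose radius is the sum of their radii. This process terminates with disjoint discs.
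\end{proof}

\begin{lemma}\label{l:good2}
Let $d=2$, $r\le L/100$, and $\lambda:=E+U^{1/3}\ll L$. If $Q\log(2+\lambda/r)\ll1$, then every point is good.
\end{lemma}

\begin{proof}
We may assume $\lambda>0$. We first exclude distant islands by showing that $\Gamma\subset\{|z|\le16\lambda\}$. Suppose that a highest point $\bp=(x_0,Z)$ of $\Gamma$ has $Z>16\lambda$. A vertical line with $z^+>Z/2$ either has $N>1$ or contributes at least $Z^2/8$ to $U$. By \eqref{sheets},
\[
|\Gamma\cap\{z>Z/2\}|\le E+|\{z^+>Z/2\}|\le\tfrac32E+8U/Z^2\le2\lambda .
\]
Hence at least half of the circles $\partial\bB_s(\bp)$ with $4\lambda<s<8\lambda$ miss $\Gamma$, and these lie in $O_+$. On one of them $\int q\lesssim Q/s$.

For this circle let $p:=\nabla\psi(\bp+se_z)$ and $\eps:=Q^{1/2}|p|^{1/2}+Q$. By \eqref{absorb} and \eqref{hardy},
\[
|\nabla\psi-p|\lesssim\eps\ \text{ on }\partial\bB_s(\bp),\qquad\psi(\bp+se_z)=sp_z+O(s\eps).
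\]
The maximum principle gives $\psi\ge z-Z$ in $O_+$, so $\psi(\bp+se_z)\ge s$. Since $Q\ll1$, we infer that $|p|\ge\frac12$ and $\eps\lesssim Q^{1/2}|p|$. Integrating along the circle yields
\[
\psi(\bp-sp/|p|)=-s|p|+O(s\eps)<0,
\]
which is impossible in $O_+$. The lowest point is treated in the same way.

It follows that $|\psi-z|\le16\lambda$. Interior estimates now give \eqref{G2} for $s\ge K\lambda$, with $\delta/2$ in place of $\delta$ and a universal $K$. If $r<K\lambda$, then \eqref{carleson} gives
\[
\int_r^{K\lambda}\beta^2\,\frac{ds}s\lesssim Q,\qquad\int_r^{K\lambda}\beta\,\frac{ds}s\lesssim\Big(Q\log\frac{K\lambda}r\Big)^{1/2}.
\]
By \eqref{hess} and \eqref{absorb}, condition \eqref{G2} extends down to $s=r$. Condition \eqref{G1} follows from $Q\ll1$.
\end{proof}

Taking $G=\T$ in Lemma~\ref{l:cont}, we obtain a criterion for graph structure.

\begin{proposition}\label{p:graph}
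Let $E^{1/(d-1)}+U^{1/(d+1)}\ll L$ and $r\le L/100$. Suppose that $r^{4-d}D\ll1$ and
\[
Q\ll r\quad\text{if }d=3,\qquad Q\log\Big(2+\frac{E+U^{1/3}}r\Big)\ll1\quad\text{if }d=2 .
\]
Then $\Gamma$ is a $\sigma$-graph.
\end{proposition}

In three dimensions we can also treat large $Q$. The essential feature of the next estimate is that it is sublinear in $D$.

\begin{proposition}\label{p:interp}
Let $d=3$ and $E\ll L^2$. Then
\begin{equation}\label{interp}
E\lesssim\Lambda^2+\Lambda^{5/2}D^{1/2},\qquad\text{where }\Lambda:=U^{1/4}+Q\log^2(2+QD).
\end{equation}
\end{proposition}

\begin{proof}
We may assume $0<\Lambda\ll L$, since otherwise \eqref{interp} is trivial.

\emph{Step 1: A reference graph.} Let $r:=\min\{\Lambda,\eta/D\}$, so that $\Lambda_0\lesssim\Lambda$. Let $S$ be the union of the discs $S_i$ from Lemma~\ref{l:good3}, with centers $x_i$ and radii $r_i$. Then $\sum r_i\lesssim\Lambda$ and $|S|\lesssim\Lambda^2$. The set $G:=\T\setminus S$ is connected. By Lemma~\ref{l:cont}, over the $r$-neighborhood of $G$ the interface is the graph of a function $h$ with $|\nabla h|\le\sigma$ and $|h-h^\pm|\le r$.

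The slope bound at distances below $r$ and comparison with $h^+$ at larger distances show that $h$ is $2$-Lipschitz. We extend it to a $2$-Lipschitz function $g$ on $\T$. Since $\int_Gh^2\,dx\le2\Lambda^4$, every disc of radius $C\Lambda$ contains a point of $G$ at which $|h|\lesssim\Lambda$. Therefore $|g|$ and $|h^\pm|$ are bounded by some $Z\lesssim\Lambda$. It follows that $\norm g_2\lesssim\Lambda^2$, and that $\chi_g$ is supported in $S\times[-Z,Z]$, a set of volume at most $C\Lambda^3$.

Let $m:=f(\cdot,g)$. Integrating along vertical lines, we find
\begin{equation}\label{bulk}
\int|\chi_g|\big(|f|+\Lambda|\nabla f|\big)\,\dx
\lesssim\Lambda\int_S|m|\,dx+\Lambda\int_{S\times[-Z,Z]}|\nabla f|\,\dx
\lesssim\Lambda^2\norm m_2+\Lambda^{5/2}D^{1/2}.
\end{equation}

\emph{Step 2: The area.} Formula \eqref{fv} with $\xi=ze_z$ gives
\[
\int_\Gamma(1-n_z^2)\,dS=\int\chi_g\,\partial_z(zf)\,\dx-\int_\T mg\,dx\lesssim\Lambda^2\norm m_2+\Lambda^{5/2}D^{1/2}.
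\]
This bounds the part of $E$ over $G$, where $1-n_z\le1-n_z^2$.

On $\Gamma_i:=\Gamma\cap(S_i\times\R)$ we use the field $\xi=\bx-(x_i,0)$, for which $\Div_\Gamma\xi=2$ and $|\xi|\lesssim\Lambda$. The function $\chi_g$ vanishes near $\partial S_i\times\R$. Hence \eqref{fv} holds in the cylinder $S_i\times\R$, up to a term on $\partial\Gamma_i$ of size $O(\Lambda r_i)$. Summing over $i$ and using \eqref{bulk}, we bound $\sum|\Gamma_i|$ and arrive at
\begin{equation}\label{Em}
E\lesssim\Lambda^2+\Lambda^2\norm m_2+\Lambda^{5/2}D^{1/2}.
\end{equation}

\emph{Step 3: The potential.} Let $\varphi_R$ be an even mollifier on $\T$ at a scale $R\le L$. By \eqref{trace}, $\norm{m-m*\varphi_R}_2\lesssim R^{1/2}D^{1/2}$. For $\zeta=u*\varphi_R$ with $\norm u_2=1$, we have $\norm\zeta_\infty+\norm{\nabla\zeta}_2\lesssim R^{-1}$ and $\norm{\nabla\zeta}_\infty\lesssim R^{-2}$. Formula \eqref{fv} with $\xi=\zeta e_z$ gives
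\[
\Big|\int_\T m\zeta\,dx\Big|\le\int_G|\nabla\zeta||\nabla h|\,dx+\norm{\nabla\zeta}_\infty\big(E+|S|\big)+\norm\zeta_\infty\int|\chi_g||\nabla f|\,\dx .
\]
Taking the supremum over $u$, we conclude that
\[
\norm m_2\lesssim\frac{E^{1/2}}R+\frac{E+\Lambda^2}{R^2}+\Big(\frac{\Lambda^{3/2}}R+R^{1/2}\Big)D^{1/2}.
\]
We insert this into \eqref{Em} with $R=K\Lambda$. For a large universal $K$, the terms containing $E$ can be absorbed, and \eqref{interp} follows.
\end{proof}

\section{Differential lemmas}\label{S:diff}

We now compare consecutive steps of \eqref{scheme}. Quantities belonging to $(\Omega_k,f_k)$ carry the index $k$, and we abbreviate $\vartheta:=\ch_{\Omega_k}-\ch_{\Omega_{k-1}}=\tau\Delta f_k$. The first lemma requires no assumption on the shape of either set or on the size of $\tau$.

\begin{lemma}\label{l:mono}
For every $k\ge1$,
\begin{equation}\label{mono}
U_k+\frac\tau d\,Q_k\le U_{k-1}.
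\end{equation}
\end{lemma}

\begin{proof}
We drop the index $k$. Outside a bounded set, $f$ is harmonic and has finite Dirichlet integral. It therefore converges exponentially to constants $f_\pm$ as $z\to\pm\infty$. By \eqref{defU},
\begin{equation}\label{dU}
U_k-U_{k-1}=-\tau\int z\,\Delta f\,\dx=\tau L^{d-1}(f_+-f_-).
\end{equation}
In $\Omega_k$ we have $\tau\Delta f=1-\ch_{\Omega_{k-1}}\ge0$. Green's formula in $O_+$ thus gives
\begin{equation}\label{green}
0\le\int_{O_+}\psi\,\Delta f\,\dx=\int_{\partial O_+}\kappa\,|\nabla\psi|\,dS-L^{d-1}f_+ .
\end{equation}
Let $v_\eps:=(|\nabla\psi|^2+\eps)^{1/2}$. A trace-free symmetric matrix $A$ satisfies $|Ap|^2\le\frac{d-1}d|A|^2|p|^2$, so
\[
\Delta v_\eps=\frac{|\nabla^2\psi|^2}{v_\eps}-\frac{|\nabla^2\psi\,\nabla\psi|^2}{v_\eps^3}\ge\frac1d\,\frac{|\nabla^2\psi|^2}{v_\eps}.
\]
On $\partial O_+$ we have $\nabla\psi=|\nabla\psi|\,n$ and $0=\Delta\psi=\partial_n^2\psi-\kappa\,\partial_n\psi$. Hence $\partial_nv_\eps=\kappa|\nabla\psi|^2/v_\eps$. We integrate $\Delta v_\eps$ over $O_+$, recall that $n$ points inward, and let $\eps\to0$. This gives
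\begin{equation}\label{bochner}
\frac1d\int_{O_+}q\,\dx\le-\int_{\partial O_+}\kappa\,|\nabla\psi|\,dS .
\end{equation}
By \eqref{green}, $L^{d-1}f_+\le-\frac1d\int_{O_+}q\,\dx$. Symmetrically, $L^{d-1}f_-\ge\frac1d\int_{O_-}q\,\dx$. Inserting both bounds into \eqref{dU} proves \eqref{mono}.
\end{proof}

Next we show that neither dissipation can jump in a step that starts from a graph. The first half of the proof is the calibration argument of \cite[Lemma~3.1]{FJM}.

\begin{lemma}\label{l:onestep}
Let $k\ge2$, and let $\Gamma_{k-1}$ be a $\sigma$-graph with $\sigma\ll1$. Then
\[
D_k\lesssim D_{k-1},\qquad Q_k\lesssim U_{k-1}^{2/5}D_{k-1}^{3/5}.
\]
\end{lemma}

\begin{proof}
Let $h$ be the height function of $\Gamma_{k-1}$, and set $\bar h(\cdot,y):=e^{y^2\Delta}h$ for $y\in\R$. The full gradient in $(x,y)$ satisfies
\[
\norm{\nabla\bar h}_\infty\lesssim\sigma,\qquad\norm{\nabla\bar h}_2\lesssim\hn h{1/2},\qquad
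\norm{\nabla^2\bar h}_4^2+\norm{\nabla^3\bar h}_2\lesssim\hn h{5/2}.
\]
The $L^2$ bounds follow from Plancherel's theorem. The $L^4$ bound follows from $\norm{\nabla^2\bar h}_4^2\lesssim\norm{\nabla\bar h}_\infty\norm{\nabla^3\bar h}_2$.

Define $u(x,z)$ implicitly by $z=u+\bar h(x,u)$, so that $\Omega_{k-1}=\{u>0\}$. The unit field $W:=\nabla u/|\nabla u|$ equals $n$ on $\Gamma_{k-1}$. By the chain rule, $|\nabla^2W|\lesssim|\nabla^3\bar h|+|\nabla^2\bar h|^2$, with the right-hand side evaluated at $(x,u)$. Lemma~\ref{l:nash} then gives $\norm{\nabla\Div W}_2\lesssim D_{k-1}^{1/2}$. By \eqref{step},
\[
\frac\tau2D_k\le\int_{\Gamma_{k-1}}W\cdot n\,dS-\int_{\Gamma_k}W\cdot n\,dS=\int\vartheta\,\Div W\,\dx\lesssim\tau D_k^{1/2}D_{k-1}^{1/2}.
\]
This proves the first claim. For the second, note that $u\vartheta\le0$. By \eqref{mono},
\[
\frac\tau dQ_k\le\int z\,\vartheta\,\dx\le\int(z-u)\,\vartheta\,\dx\lesssim\tau D_k^{1/2}\hn h{1/2}.
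\]
Finally, $\hn h{1/2}\lesssim U_{k-1}^{2/5}D_{k-1}^{1/10}$ by interpolation and \eqref{nash}.
\end{proof}

The last lemma is a discrete form of the inequalities $\dot D\lesssim D^{5/2}$ from \cite{COW} and $\dot D\lesssim D^4$ from \cite{OSW}; compare \cite{FJM}.

\begin{lemma}\label{l:dD}
Let $k\ge2$, and let $\Gamma_{k-1}$ and $\Gamma_k$ be $\sigma$-graphs. Then
\begin{equation}\label{dD}
D_k-D_{k-1}\lesssim\tau\,D_k^{1+3/(4-d)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $v:=h_k-h_{k-1}$, $w:=v/\tau$, and $\phi:=f_k-f_{k-1}$. The function $v$ has mean zero. We may assume $v\not\equiv0$, since otherwise $D_k=0$. Testing \eqref{step} with $\phi$ and using \eqref{strip1}, we get
\[
\frac\tau2\big(D_k-D_{k-1}+\norm{\nabla\phi}_2^2\big)=\int_\T\int_{h_{k-1}}^{h_k}\phi\,dz\,dx
\le\int_\T v\,\phi(\cdot,h_{k-1})\,dx+\norm v_3^{3/2}\norm{\nabla\phi}_2 .
\]
We write $\phi(\cdot,h_{k-1})=\kappa_k-\kappa_{k-1}-\int_{h_{k-1}}^{h_k}\partial_zf_k\,dz$. Convexity of the area integrand gives $\int v(\kappa_k-\kappa_{k-1})\,dx\le-c\norm{\nabla v}_2^2$. Since $v$ does not depend on $z$, an integration by parts gives
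\[
\int_\T v\int_{h_{k-1}}^{h_k}\partial_zf_k\,dz\,dx=-\tau\int v\,\partial_zf_k\,\Delta f_k\,\dx=\tau\int\partial_zf_k\,\nabla_xf_k\cdot\nabla v\,\dx .
\]
After Young's inequality and division by $\tau^2$, we obtain
\begin{equation}\label{ric}
\frac{D_k-D_{k-1}}{2\tau}+c\norm{\nabla w}_2^2\le\norm w_3^3+\norm{\nabla w}_2\norm{\nabla f_k}_{L^4_xL^2_z}^2 .
\end{equation}

Define the length $\rho$ by $\norm{\nabla w}_2^2=\rho^{-3}D_k$. By \eqref{strip2} we have $\hn w{-1/2}^2\sim D_k$, and in particular $\rho\lesssim L$. Interpolation and the Sobolev inequality give
\begin{equation}\label{wp}
\norm w_3^3\lesssim\rho^{-(d+2)/2}D_k^{3/2},\qquad\norm w_4\lesssim\rho^{-(d+1)/4}D_k^{1/2}.
\end{equation}
Let $\varphi_\rho$ be a radial mollifier supported in $\bB_\rho$. By Newton's theorem,
\[
\nabla f_k=\varphi_\rho*\nabla f_k+K*\Delta f_k,\qquad|K(\bx)|\lesssim|\bx|^{1-d}\,\ch_{\{|\bx|<\rho\}} .
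\]
We have $\norm{\varphi_\rho}_{L^{4/3}_xL^1_z}\lesssim\rho^{-(d-1)/4}$, $\norm K_{L^1_xL^2_z}\lesssim\rho^{1/2}$, and $\int|\Delta f_k|\,dz=|w|$. Young's convolution inequality and \eqref{wp} therefore give
\[
\norm{\nabla f_k}_{L^4_xL^2_z}\lesssim\rho^{-(d-1)/4}D_k^{1/2}+\rho^{1/2}\norm w_4\lesssim\rho^{-(d-1)/4}D_k^{1/2}.
\]
Thus \eqref{ric} becomes
\[
\frac{D_k-D_{k-1}}{2\tau}\le C\rho^{-(d+2)/2}D_k^{3/2}-c\rho^{-3}D_k .
\]
Maximizing the right-hand side over $\rho>0$ gives \eqref{dD}.
\end{proof}

\section{Proof of main theorem}\label{S:ode}

By scaling we assume from now on that $U_0=1$. We also assume \eqref{large}, which for flat flows in $\R^d$ holds for all large $j$. By \eqref{step} and \eqref{mono}, $E_k$ and $U_k$ are nonincreasing, and
\begin{equation}\label{budgets}
\sum_{k>l}\tau D_k\le2E_l,\qquad\sum_{k\ge1}\tau Q_k\le d .
\end{equation}
In particular, the hypotheses on $L$ in Propositions~\ref{p:graph} and~\ref{p:interp} hold at every step, for any $r\le1$. We need two auxiliary lemmas. The first replaces the integration of a differential inequality, and the second identifies an invariant regime.

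\begin{lemma}\label{l:count}
Let $a,M>0$ and $\alpha\ge\frac17$. Let $I$ be a set of steps at which $E_k\ge M$ and $D_k\ge aE_k^{1+\alpha}$. Then
\[
\tau\,\#I\lesssim a^{-1}M^{-\alpha}+\tau\log(2+E_0/M).
\]
\end{lemma}

\begin{proof}
Let $I_i:=\{k\in I:2^iM\le E_k<2^{i+1}M\}$. If the first element of $I_i$ is omitted, the sum of $\tau D_k$ over $I_i$ is at most $2^{i+1}M$, by \eqref{step}. Hence $\tau\,\#I_i\le\tau+2a^{-1}(2^iM)^{-\alpha}$. We sum over those $i\ge0$ for which $2^iM\le E_0$.
\end{proof}

\begin{lemma}\label{l:invariant}
There is a universal $\eps>0$ with the following property. Let $R\ge1$ and $l\ge1$. If $\Gamma_l$ is a $\sigma$-graph and
\[
D_l+R^{-3}E_l\le\eps R^{d-4},
\]
then $\Gamma_k$ is a $\sigma$-graph for all $k\ge l$, and $D_k+R^{-3}E_k$ is nonincreasing for $k\ge l$.
\end{lemma}

\begin{proof}
By induction it suffices to treat $k=l+1$. Lemmas~\ref{l:onestep} and~\ref{l:nash} give
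\[
D_k\lesssim\eps R^{d-4}\le\eps,\qquad Q_k\lesssim\eps^{3/5},\qquad E_k\le E_l\lesssim\eps^{2/5}.
\]
Proposition~\ref{p:graph} with $r=1$ shows that $\Gamma_k$ is a $\sigma$-graph. For small $\eps$, Lemma~\ref{l:dD} and \eqref{step} then give
\[
D_k-D_l\le\frac\tau2R^{-3}D_k\le R^{-3}(E_l-E_k).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
In Steps 1--4 we consider the discrete flow as a piecewise constant function of time. Each estimate holds on any given compact interval of positive times once $\tau$ is small enough, depending only on that interval and on $E_0$. This allows us to discard the last term in Lemma~\ref{l:count}.

\emph{Step 1: The initial layer in $d=3$.} Suppose that a step satisfies $E_k\ge2$, $Q_k\le E_k^{1/7}$, and $D_k\le E_k^{8/7}$. Then $\Lambda\lesssim E_k^{1/7}\log^2E_k$, and \eqref{interp} gives
\[
E_k\lesssim E_k^{13/14}\log^5E_k .
\]
Hence $E_k$ is bounded by a universal constant $M_0\ge2$. For $M>M_0$, every step with $E_k\ge M$ therefore satisfies $Q_k\ge M^{1/7}$ or $D_k\ge E_k^{8/7}$. By \eqref{budgets} and Lemma~\ref{l:count}, these steps have total duration at most $CM^{-1/7}$. Since $E$ is nonincreasing,
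\begin{equation}\label{early}
E(t)\lesssim t^{-7}\qquad\text{for }0<t\le1 .
\end{equation}
In this case we set $T_0:=1$.

\emph{Step 2: The initial layer in $d=2$.} Take $r:=(1+E_0)^{-1/2}$ in Proposition~\ref{p:graph}. Its hypotheses fail only if $D_k\gtrsim1+E_0$ or $Q_k\gtrsim1/\log(2+E_0)$. By \eqref{budgets}, such steps have total duration at most $C\log(2+E_0)$. At all other steps $\Gamma_k$ is a $\sigma$-graph, and \eqref{nash} gives $D_k\gtrsim E_k^{5/2}$. Lemma~\ref{l:count} with $M=1$ shows that $E(T_0)\le1$ for some $T_0\sim\log(2+E_0)$.

\emph{Step 3: Entering the invariant regime.} In both dimensions $E(T_0)\lesssim1$. By \eqref{budgets}, the interval $[T_0,T_0+K]$ contains a step $l$ with $D_l+Q_l\lesssim1/K$. We choose $K$ large and universal. By Proposition~\ref{p:graph} with $r=1$, the interface $\Gamma_l$ is a $\sigma$-graph, and \eqref{nash} gives $E_l\lesssim K^{-2/5}$. Lemma~\ref{l:invariant} with $R=1$ now shows that $\Gamma(t)$ is a $\sigma$-graph for all $t\ge T_1:=T_0+K$.

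\emph{Step 4: The rates.} For $t\ge T_1$ we have $D\gtrsim E^{5/2}$. Lemma~\ref{l:count} gives
\begin{equation}\label{late}
E(t)\lesssim t^{-2/3}\qquad\text{for }t\ge2T_1 .
\end{equation}
Let $T_*$ be a large universal multiple of $T_1$, let $t\ge T_*$, and set $R:=t^{1/3}$. By \eqref{budgets} and \eqref{late}, there is a step $l$ in $[t/2,t]$ with
\[
D_l+R^{-3}E_l\lesssim\frac{E(t/2)}t\lesssim t^{-(d+1)/3}R^{d-4}.
\]
Lemma~\ref{l:invariant} applies with this $R$ and yields
\begin{equation}\label{DE}
D(t)\lesssim\frac{E(t/2)}t\lesssim t^{-5/3}\qquad\text{for }t\ge T_* .
\end{equation}
The slope bound in \eqref{rates} follows from \eqref{nash}. In $d=3$ we have $T_1\sim1$, so \eqref{early}, \eqref{late}, and the monotonicity of $E$ give \eqref{universal}.

\emph{Step 5: Passage to the limit.} The functionals $E$ and $U$ are lower semicontinuous under $L^1_{loc}$ convergence. Integrals of $D$ over time intervals are lower semicontinuous under weak convergence of $\nabla f$. For $t\ge T_*$, the height functions are bounded in $H^{5/2}$ by \eqref{nash}, so they converge in $C^1_{loc}$. Hence all estimates pass to the flat flow.

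For $t\ge T_*$ the curvatures are bounded in $L^2$, so the discrete potentials themselves are bounded in $L^\infty_tH^1_{loc}$. We fix the additive constant in $f$ by taking a weak limit of them. The identity $\int_\Gamma\Div_\Gamma\xi\,dS=\int_\Omega\Div(f\xi)\,\dx$, integrated in time, passes to the limit for compactly supported $\xi$. This gives $f=\kappa$ on $\Gamma(t)$ for almost every $t\ge T_*$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:H}]
We argue for the discrete flow on an interval $[0,T]$ and set $\bar H:=H_*+\sup_{[0,T]}H$. By \eqref{holder}, $H(t)\lesssim H_*$ for $t\le4T_*$.

For $t\ge T_*$, Lemmas~\ref{l:nash} and~\ref{l:strip} give $E\le\hn h{-1/2}\hn h{5/2}\lesssim(HD)^{1/2}$. Lemma~\ref{l:count} then yields $E(t)\lesssim\bar H/t$ for $t\ge2T_*$, and \eqref{DE} yields $D(t)\lesssim\bar H/t^2$ for $t\ge4T_*$.

It remains to bound $\bar H$. Using \eqref{step}, Lemma~\ref{l:strip}, and $\int h_k\kappa_k\,dx\le0$, we find
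\[
H_k-H_{k-1}\le2\tau\int_\T\int_0^{h_k}f_k\,dz\,dx\le2\tau\norm{h_k}_3^{3/2}D_k^{1/2}\lesssim\tau\norm{\nabla h_k}_\infty^{1/2}(H_kD_k)^{1/2}.
\]
Summing over the steps and inserting the slope bound from \eqref{rates}, we obtain
\[
\bar H\lesssim H_*+\bar H\int_{4T_*}^\infty t^{-1-(d+1)/12}\,dt .
\]
The last term is absorbed if the universal constant in the definition of $T_*$ is large enough. Thus $\bar H\lesssim H_*$, and we pass to the limit as before.
\end{proof}

\appendix
\section{The time-discrete scheme}\label{S:app}

On $X$ we define $\hn\vartheta{-1}$ as the supremum of $\int\vartheta\phi\,\dx$ over all $\phi\in C_c^\infty(X)$ with $\norm{\nabla\phi}_2\le1$. The following facts are standard on bounded domains and tori \cite{LS,R,FJM}. On the cylinder one must also check that minimizers are bounded perturbations.

\begin{lemma}\label{l:scheme}
If $\Omega_{k-1}$ is admissible, then \eqref{scheme} has a minimizer. Every minimizer belongs to a regular pair $(\Omega_k,f_k)$ satisfying \eqref{step}.
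\end{lemma}

\begin{proof}
Both terms in \eqref{scheme} are lower semicontinuous under $L^1_{loc}$ convergence, so a minimizer $\Omega$ exists. Let $\vartheta:=\ch_\Omega-\ch_{\Omega_{k-1}}$. By the relative isoperimetric inequality, on each end of $X$ the function $\ch_\Omega$ differs from a constant by an integrable function. Testing the finite norm $\hn\vartheta{-1}$ with slowly varying functions of $z$ shows that $\vartheta\in L^1$ and $\int\vartheta\,\dx=0$. Let $\bar\vartheta(z)$ be the horizontal average of $\vartheta$, and let $\Theta(z):=\int_z^\infty\bar\vartheta$. Then
\[
\hn\vartheta{-1}^2=L^{d-1}\int_\R\Theta^2\,dz+\hn{\vartheta-\bar\vartheta}{-1}^2 .
\]

In this paragraph constants may depend on $\Omega$, $\Omega_{k-1}$, $L$, and $\tau$. For large $s$, let $m(s):=|\{z>s\}\setminus\Omega|$. We compare $\Omega$ with $\Omega\cup\{z>s\}$, restoring the volume by a deformation in a fixed ball. This deformation changes the perimeter and the set by $O(m)$. Outside a fixed interval $|\Theta|$ does not increase, and inside it $\Theta$ changes by $O(m)$. The second term above also changes by $O(m)$, because $\Delta^{-1}$ is bounded in $L^\infty$ on functions with vanishing horizontal average. Minimality and the isoperimetric inequality give $m^{(d-1)/d}\le C(-m'+m)$ for almost all large $s$. Hence $m$ vanishes for large $s$. The lower end is treated in the same way, so $\Omega$ is admissible.

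The solution of $\tau\Delta f=\vartheta$ with $\nabla f\in L^2$ is now bounded and of class $C^{1,\alpha}$, and $\hn\vartheta{-1}^2=\tau^2D$. Thus $\Omega$ is an almost minimizer of the perimeter under a volume constraint, and its boundary is of class $C^{1,\alpha}$ since $d\le7$; see \cite{Mag}. The Euler--Lagrange equation reads $\kappa=f$ once the Lagrange multiplier is absorbed into $f$. Schauder theory gives $\Gamma\in C^{3,\alpha}$. Comparison with $\Omega_{k-1}$ gives the inequality in \eqref{step}.
\end{proof}

From \eqref{step} and the Cauchy--Schwarz inequality we obtain
\begin{equation}\label{holder}
\hn{\ch_{\Omega_k}-\ch_{\Omega_l}}{-1}^2\le2E_0\,\tau|k-l| .
\end{equation}
By \eqref{sheets}, the perimeters are locally bounded, uniformly in $k$, $\tau$, and $L$. The Arzel\`a--Ascoli theorem therefore yields subsequences that converge in $L^1_{loc}$ for every $t$. Every limit is continuous in $L^1_{loc}$ and starts from $\Omega_0$. The gradients of the potentials are bounded in $L^2$ of space-time, and the equation in \eqref{step} converges to $\partial_t\ch_\Omega=\Delta f$ in the sense of distributions.

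\end{document}
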